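# Adaptive synchronization of chaotic oscillators on every rooted time-evolving network

Claude

*Autonomous unpublished manuscript*

We construct a local adaptive rule that synchronizes discrete-time chaotic oscillators on every network containing a directed spanning tree, with no condition on the eigenvalues of the network or the size of the Lyapunov exponents. Each node receives one scalar per time step: a sum of its neighbors' signals with unknown, time-varying weights. Under an excitation condition, we prove local exponential stability of the full nonlinear system. The error is at most proportional to noise, mismatch and coupling drift, and the couplings may also make isolated jumps of any size. The spanning tree is necessary, the growth of the error bound with network size has the optimal exponential order, and no differentiable rule can achieve the result. We apply the theory to time-delayed optoelectronic feedback loops.

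**A network of chaotic oscillators can stay synchronized while its couplings change if each node estimates the strength of the signal it receives. Existing strategies of this kind work only when the eigenvalues of the network lie in a region fixed by the oscillator. Outside that region, errors grow faster than averaging removes them. Here we show that the nodes need not wait for averaging to converge. They can relay their small disagreements through the chaotic signal, predict the orbit on which they should agree, and steer to it. The relayed signals vanish in synchrony, so the chaotic motion is unchanged.**

---

## I. INTRODUCTION

In Ref. 1, Cohen *et al.* synchronized a network of optoelectronic oscillators with unknown, time-varying couplings. Their nodes use the least-squares gain estimate of Ref. 2, whose stability was analyzed in Ref. 3 with a master stability function.⁴ The resulting criterion is linear, treats the couplings as frozen, and requires all transverse eigenvalues of the normalized adjacency matrix to lie in a certain region. Even their connected three-node network loses synchrony when one coupling leaves a finite interval.

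Such restrictions are typical in discrete time. In Ref. 5, consensus of unstable linear agents under a common gain was shown to require an inequality between their instability and the Laplacian eigenratio. The graph-independent protocols of Ref. 6 exclude exponentially unstable agents, and those of Ref. 7 use adaptive gains in continuous time. In Ref. 8, intermittent or switched coupling enlarges the stable range, but a spectral criterion remains.

The closest precedent for our method is finite-time consensus. In Refs. 9 and 10, a node computes the limit of a linear averaging iteration from finitely many of its own iterates. In Ref. 11, this idea was applied to synchronization of linear networks that are not exponentially unstable. In Ref. 12 it was used to control an unstable linear plant, assuming that a whole consensus computation fits between two plant updates. In Ref. 13, agents average over an unknown superposition channel, with a separate known transmission for normalization.

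Here we remove the spectral condition of Ref. 1 for nonlinear chaotic nodes, without a second channel or a faster communication time scale. We take the extrapolation principle from Refs. 9 and 10, and the idea of bounding the extrapolation coefficients from Ref. 14. Our receiver filter is a parity relation in the sense of Ref. 15. What we add is a way to run the averaging iteration inside the chaotic signal with only second-order error despite unknown gains, together with a uniform nonlinear stability proof. To our knowledge, no earlier published rule stabilizes discrete-time chaotic synchrony on all rooted networks with unknown weights.

Our rule needs three things that the rule of Ref. 1 does not: a model of the oscillator, a common time index, and rough bounds on the network size and link strengths. All results below are analytical.

## II. NETWORK MODEL

We consider at most $N$ nodes with states $x_i\in\mathbb R^m$ and transmitted signals $u_i=H(x_i)$:

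$$x_i(n+1)=F(x_i(n))+v\,y_i(n)+w_i(n),\qquad r_i(n)=\sum_jA_{ij}(n)u_j(n)+k_i(n)\zeta_i(n).\tag{1}$$

The weights $A_{ij}\ge0$ and the net couplings $k_i=\sum_jA_{ij}>0$ are unknown. Self-loops are allowed, and $A'_{ij}=A_{ij}/k_i$. The terms $w_i$ and $\zeta_i$ represent noise and mismatch. They are arbitrary subject to $|w_i|,|\zeta_i|\le\epsilon$.

A *local rule* computes the input $y_i(n)$ from $n$ and the histories of $x_i$ and $r_i$ up to time $n$. The rule of Ref. 1 is $y_i=r_i\langle r_iu_i\rangle/\langle r_i^2\rangle$, with exponentially weighted averages and the overall coupling strength absorbed in $v$. The input $y_i=u_i$ gives the *free* dynamics $\Phi=F+vH$. We measure the synchronization error by

$$\Delta(n)=\max_{i,j}|x_i(n)-x_j(n)|.$$

We take $F$ and $H$ to be $C^2$ and make three assumptions, all about a single oscillator.

**(H1) Trapping region.** There is a compact set $K$ with $\Phi(K)\subset\operatorname{int}K$. We let $\Gamma\ge1$ be a Lipschitz constant of $\Phi$ on $K$.

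**(H2) Delay reconstruction.**¹⁶ There are an integer $h$ and a $C^2$ map $R:\mathbb R^h\to\mathbb R^m$ such that, in a neighborhood of $K$,

$$\Phi^h(x)=R\big(H(x),H(\Phi x),\dots,H(\Phi^{h-1}x)\big).$$

**(H3) Drive stability.**⁴ There are constants $c_0$ and $0<\kappa<1$ with the following property. Let $z(n)$ be a free orbit in $K$, and give a node the input $y(n)=H(z(n))$. If $|x(0)-z(0)|+\epsilon$ is below a fixed threshold, then

$$|x(n)-z(n)|\le c_0\big(\kappa^n|x(0)-z(0)|+\epsilon\big).$$

The couplings may change in two ways. A time step is a *drift* if, for every $i$,

$$|k_i(n+1)-k_i(n)|\le\epsilon\,k_i(n),\qquad\sum_j|A'_{ij}(n+1)-A'_{ij}(n)|\le\rho.\tag{2}$$

Any other step is a *jump*. Jumps may have any size, but they must be at least $3L$ steps apart. The slot length $L$ is defined in Sec. III.

A network is *$\omega$-rooted* if every node $i$ except one, the root, has a parent $j$ with $A'_{ij}\ge\omega$, and following parents always leads to the root. Every network with a directed spanning tree is $\omega$-rooted for some $\omega>0$. The nodes know $N$ and $\omega$. They need no identifiers and are not told which node is the root.

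## III. ADAPTIVE SYNCHRONIZATION RULE

### A. One slot

Fix an integer $\ell\ge1$ and a threshold $\eta>0$. A *slot* consists of $L=h+2\ell$ steps. In a slot, node $i$ *sends* a number $s_i$ by applying $y_i=u_i$ for the first $h+\ell$ steps and $y_i=u_i+s_i$ for the last $\ell$.

Let $U(x,s)\in\mathbb R^L$ be the noiseless output of a node that starts the slot at $x$ and sends $s$. By (H2), the free output $U=U(x,0)$ satisfies $U_t=\varphi(U_{t-h},\dots,U_{t-1})$, where $\varphi=H\circ R$. Linearizing this recurrence gives a filter on sequences $\xi\in\mathbb R^L$:

$$(W_x\xi)_t=\xi_t-\nabla\varphi(U_{t-h},\dots,U_{t-1})\cdot(\xi_{t-h},\dots,\xi_{t-1}),\qquad h\le t<L.\tag{3}$$

To first order, this filter removes the difference between any two nearby free signals. Let $W_x^{(1)}$ and $W_x^{(2)}$ be its first and last $\ell$ components, and define

$$\mathbf a(x)=W_x^{(1)}U(x,0),\qquad\mathbf b(x)=W_x^{(2)}\partial_sU(x,0).\tag{4}$$

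We call $x$ *excited* if $|\mathbf a(x)|\ge\eta$ and $|\mathbf b(x)|\ge\eta$. The first inequality lets a node distinguish a change of gain from a change of orbit. The second makes the sent number visible in the output.

A node that starts a slot in the excited state $x$ and receives $r=(r_0,\dots,r_{L-1})$ computes

$$\hat k=\frac{\mathbf a\cdot W_x^{(1)}r}{|\mathbf a|^2},\qquad
\hat s=\frac{\mathbf b\cdot W_x^{(2)}\big(r/\hat k-U(x,0)\big)}{|\mathbf b|^2},\qquad
\hat x=R\Big(\frac{r_0}{\hat k},\dots,\frac{r_{h-1}}{\hat k}\Big).\tag{5}$$

These estimate its net coupling, the weighted mean of the numbers sent to it, and the weighted mean of its neighbors' states at step $h$. If $x$ is not excited, or if $\hat k=0$, the node sets $\hat s=0$ and $\hat x=\Phi^h(x)$.

### B. One epoch

Three consecutive slots form a *block*. Put $\nu=N-1$ and $B=(2/\omega)^\nu$. Time is divided into *epochs*, each with four stages. In this subsection, time is counted from the start of the epoch.

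**Listening.** For one block, all nodes send zero. Let $X_i=x_i(3L)$. The slot starting at $n_0\in\{0,L,2L\}$ gives the prediction $\Phi^{3L-n_0-h}(\hat x)$. Node $i$ takes the coordinatewise median of its three predictions, subtracts $X_i$, and calls the result $s_i^{(0)}\in\mathbb R^m$.

**Relaying.** For $t=0,\dots,2\nu-2$, node $i$ sends the $m$ coordinates of $s_i^{(t)}$ in $m$ blocks, repeating each coordinate in all three slots. The median of the three values $\hat s$ becomes the corresponding coordinate of $s_i^{(t+1)}$. This stage ends at time $P_0=3L[1+m(2\nu-1)]$.

**Extrapolating.** Separately for each coordinate, node $i$ forms $\sigma_t=\sum_{t'<t}s_i^{(t')}$ for $0\le t\le2\nu$. With the notation $(q*\sigma)_t=\sum_{l=0}^\nu q_l\sigma_{t+l}$, it solves the linear program

$$\text{minimize }\max_{0\le t\le\nu}\big|(q*\sigma)_t-(q*\sigma)_0\big|\quad\text{subject to }\sum_lq_l=1,\quad\sum_l|q_l|\le B.\tag{6}$$

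The feasible set is compact and nonempty. For any minimizer $\hat q$, put $\operatorname{Ext}(\sigma)=(\hat q*\sigma)_0$. Adding these $m$ numbers to the coordinates of $X_i$ gives a target $Z_i$.

**Steering.** For $T$ further steps, node $i$ applies $y_i(n)=H(\Phi^{n-3L}Z_i)$.

An epoch therefore lasts $P=P_0+T$ steps. The rule needs no initial guess of $k_i$ and does not have to detect jumps.

## IV. MAINTENANCE OF SYNCHRONY

We call an epoch *regular* if it contains no jump, the network is $\omega$-rooted at its start, and every node starts every slot in an excited state. In an irregular epoch the network may even be disconnected. The rule can tolerate any fraction of irregular epochs below

$$\theta_0=\frac{\ln(1/\kappa)}{\ln(\Gamma/\kappa)},$$

which depends only on the oscillator.

**Theorem 1.** *Assume (H1)–(H3), and fix $\ell$, $\eta$ and $0\le\theta<\theta_0$. There is a constant $c$, depending only on these choices and the oscillator, with the following property. For every $N\ge2$ and $0<\omega\le1$ there is a steering time $T\le cN\ln(2/\omega)$ such that, on every network of at most $N$ nodes with initial states in $K$:*

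*(i) If $\epsilon=0$ and $\Delta(0)=0$, then $y_i=u_i$ at all times. Every free orbit thus remains an exact synchronous solution, even across jumps.*

*(ii) Let $M\ge0$ and $C=(2/\omega)^{c(M+1)N}$. Suppose that, for every $j$, any $j$ consecutive epochs include at most $\theta j+M$ irregular ones. If $\Delta(0),\epsilon,\rho\le1/C$, then*

$$\Delta(n)\le C\big(2^{-n/P}\Delta(0)+\epsilon\big)\qquad\text{for all }n\ge0.\tag{7}$$

*The right side of Eq. (7) also bounds $|\hat k/k_i(n)-1|$ whenever node $i$ is excited at the start $n$ of a slot without a jump.*

The proof is given in Appendices A–C. Its mechanism is as follows. Up to second-order errors, the relay computes $s^{(t)}=(A')^t(A'-I)X$. From this sequence, Eq. (6) gives every node the same weighted mean of the states $X_j$, again up to second order. Chaos amplifies the remaining disagreement by a large factor during the epoch, but a fixed multiple of $\Delta^2$ is smaller than $\Delta$ near synchrony.

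The drift rate $\rho$ does not appear on the right side of Eq. (7). If $\epsilon=0$, the error tends to zero even while the normalized weights keep drifting and the net couplings keep jumping.

## V. LIMITS ON ANY LOCAL RULE

In this section the networks are constant and $\epsilon=0$. We allow any local rule that is *noninvasive*, meaning that identical initial states produce $y_i=u_i$. The rule may differ from node to node. It *stabilizes* a network if Eq. (7) holds, for some $C$ and $P$, for all initial states in $K$ with $\Delta(0)$ sufficiently small.

**Theorem 2.** *Suppose that some $x^*\in\Phi(K)$ has Lyapunov exponent $\Lambda=\limsup_n n^{-1}\ln\|D\Phi^n(x^*)\|>0$.*

*(a) No noninvasive rule stabilizes a network that has no directed spanning tree.*

*(b) Any noninvasive rule that stabilizes the directed path of $N$ nodes has $C\ge e^{\Lambda(N-2)}$.*

*(c) Consider the networks*

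$$A=\frac12\begin{pmatrix}1+\lambda&1-\lambda\\1-\lambda&1+\lambda\end{pmatrix},\qquad-1\le\lambda\le1.\tag{8}$$

*Suppose that a rule is noninvasive on these networks and that each $y_i(n)$ is a differentiable function of the local history at the synchronous orbit of $x^*$. Then this orbit is exponentially unstable to transverse perturbations for a set of $\lambda$ of Lebesgue measure at least $2\tanh^2(\Lambda/2)$.*

The proof is in Appendix D. Part (a) shows that the class of graphs in Theorem 1 cannot be enlarged. Part (b) shows that $\ln C=O(N)$ is the best possible order at fixed $\omega$.

Part (c) is a counterpart of the linear obstruction in Ref. 5. The network (8) is $\omega$-rooted whenever $\lambda\le1-2\omega$. Hence, for $\omega<\tanh^2(\Lambda/2)$, every differentiable rule fails on some two-node $\omega$-rooted network. This includes the rule of Ref. 1 for every smoothing factor. It also includes differentiable rules that have the model, the clock, the bounds $N$ and $\omega$, and the exact values of $k_i$. The extra information alone therefore cannot give Theorem 1; a nonsmooth step such as Eq. (6) is essential.

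## VI. APPLICATION TO OPTOELECTRONIC NETWORKS

The oscillator of Ref. 1 obeys

$$u(n)=-a_1u(n-1)-a_2u(n-2)+b_0\big[g(y(n-d))-g(y(n-d-2))\big],\tag{9}$$

where $g(y)=\gamma\cos^2(y-\pi/4)$. We use the parameters tabulated there: $a_1=-1.4962$, $a_2=0.5095$, $b_0=0.2452$, $\gamma=4.5$ and $d=36$. The state consists of the last two values of $u$ and the last $d+2$ values of $y$.

**Theorem 3.** *The oscillator (9) satisfies (H1)–(H3), so Theorem 1 applies to it. In addition:*

*(a) Let $\mu$ be a mixing invariant probability measure on $K$ that is not a point mass. For every $N$ and $\omega$, the parameters $\ell,\eta,T$ can be chosen so that the following holds on every constant, noiseless, $\omega$-rooted network of at most $N$ nodes. Let the root run free and the other nodes follow the rule. For $\mu$-almost every initial state of the root, $\Delta(n)\to0$ exponentially whenever $\Delta(0)$ is small enough.*

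*(b) If the transmitted signal is $u+u_0$, with any known constant $u_0\ne0$, then for suitable $\ell,\eta$ every state in $K$ is excited.*

*(c) The quadratic maps $F=0$, $v=1$, $H(x)=1-\alpha x^2$, with $1<\alpha<2$, also satisfy (H1)–(H3) with every state excited. They need no offset.*

The proof is in Appendix E. In cases (b) and (c), Theorem 1 involves no hypothesis on the trajectory. For these oscillators, in the presence of a positive Lyapunov exponent, **a constant unknown network can be stably synchronized if and only if it has a directed spanning tree.**

In a connected bidirectional network any node can serve as the root in (a). Thus one choice of parameters covers the three-node chain of Ref. 1 over any prescribed compact interval of positive $A_{12}$.

Property (H3) holds globally for all these oscillators. For sufficiently small $\epsilon$, the required initial closeness can therefore be reached from any bounded set of states by applying a common stored free signal for a finite time.

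One limitation remains for Eq. (9) without an offset. Its quiescent state $u\equiv0$ carries no information about the gain and is never excited. For that oscillator, outside the setting of (a), the frequency of excited epochs is a persistent-excitation hypothesis on the solution, which we have not derived from the dynamics.

## VII. CONCLUSION

We have shown that the eigenvalue restriction on adaptive chaos synchronization can be removed without changing the oscillators' single scalar channel. Under the stated assumptions, a directed spanning tree is sufficient, and synchrony withstands small noise, mismatch and drift as well as large isolated jumps.

The guaranteed basin and noise tolerance are exponentially small in $N$. Exponential amplification of errors is unavoidable on the worst networks, but our constants are not optimized and will be very large for a high-dimensional oscillator such as Eq. (9). Inside its stable range, the simpler rule of Ref. 1 may well be preferable in practice.

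## APPENDIX A: ESTIMATES IN A SINGLE SLOT

In Appendices A–C, $c$ and the constants in $O(\cdot)$ depend only on the oscillator, $\ell$, $\eta$ and $\theta$. The rows of $A'$ are probability vectors, so we may assume $\rho\le2$.

We use Taylor's theorem in the following form. Let $\Psi$ be $C^2$, let the points $p_j$ lie within $O(\delta)$ of a point $p$ in a fixed bounded set, and let $\bar p=\sum_j\pi_jp_j$ be a convex combination. Then

$$\sum_j\pi_j\Psi(p_j)=\Psi(p)+D\Psi(p)(\bar p-p)+O(\delta^2)=\Psi(\bar p)+O(\delta^2).\tag{10}$$

The constants do not depend on the number of points.

**Lemma 1.** *Consider a slot without a jump, and evaluate $x_j\in K$, $\Delta$, $A'$ and $k_i$ at its start. Suppose that $\Delta$, $\epsilon$ and all $|s_j|$ are at most $\delta$, where $\delta\le1/c$. Put $E=\delta^2+\rho\delta+\epsilon$. If $x_i$ is excited, then node $i$ obtains*

$$\frac{\hat k}{k_i}=1+O(E),\qquad\hat s=\sum_jA'_{ij}s_j+O(E),\qquad\hat x=\sum_jA'_{ij}\Phi^h(x_j)+O(E).$$

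*Proof.* The output of node $j$ is $U(x_j,s_j)+O(\epsilon)$. These outputs are bounded and differ from one another by $O(\delta)$.

During the slot, $k_i$ changes by a factor $1+O(\epsilon)$. Row $i$ of $A'$ changes by a vector of $\ell^1$ norm $O(\rho)$ whose entries sum to zero, so this change contributes only $O(\rho\delta)$ to $r/k_i$. Hence

$$r/k_i=\sum_jA'_{ij}U(x_j,s_j)+O(E).\tag{11}$$

Write $x=x_i$, $\bar x=\sum_jA'_{ij}x_j$ and $\bar s=\sum_jA'_{ij}s_j$. By Eq. (10),

$$r/k_i=U(x,0)+\partial_xU(x,0)(\bar x-x)+\partial_sU(x,0)\,\bar s+O(E).\tag{12}$$

Differentiating the free recurrence with respect to $x$ gives $W_x\partial_xU(x,0)=0$. The first $h+\ell$ outputs do not depend on $s$, so $W_x^{(1)}\partial_sU(x,0)=0$.

Applying $W_x^{(1)}$ to Eq. (12) now gives $W_x^{(1)}r/k_i=\mathbf a+O(E)$. Since $|\mathbf a|\ge\eta$, the first claim follows. As $E=O(\delta)$ is small, $\hat k\ne0$, and Eqs. (11) and (12) also hold with $r/\hat k$ on the left.

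Applying $W_x^{(2)}$ gives $W_x^{(2)}(r/\hat k-U(x,0))=\mathbf b\,\bar s+O(E)$. Since $|\mathbf b|\ge\eta$, the second claim follows. For the third, apply $R$ to the first $h$ entries of Eq. (11), and use Eq. (10) and (H2). ∎

## APPENDIX B: EXTRAPOLATION OF THE COMMON STATE

We identify a vector $q$ with the polynomial $\sum_lq_lz^l$.

**Lemma 2.** *If $A'$ is $\omega$-rooted and has at most $N$ nodes, there are a feasible point $q^\circ$ of Eq. (6) and a vector $\pi$ such that $q^\circ(A')=\mathbf 1\pi^T$.*

*Proof.* Let $N'\le N$ be the number of nodes, and put $\chi(z)=\det(zI-A')/(z-1)$. Then $\chi(1)$ is the sum of the principal minors of $I-A'$ of order $N'-1$.

By the directed matrix-tree theorem,¹⁷ the minor omitting node $o$ equals the sum, over spanning trees rooted at $o$, of $\prod_{i\ne o}A'_{i,\mathrm{parent}(i)}$. Thus $\chi(1)\ge\omega^{N'-1}$. In particular, the eigenvalue 1 is simple.

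All roots of the monic polynomial $\chi$ lie in the closed unit disk, so its coefficients have absolute sum at most $2^{N'-1}$. Hence $q^\circ=\chi/\chi(1)$ is feasible. By the Cayley–Hamilton theorem, $(A'-I)q^\circ(A')=0$. Every column of $q^\circ(A')$ is therefore a multiple of $\mathbf 1$. ∎

The coefficients $q^\circ$ cannot in general be recovered stably from perturbed data. The next lemma shows that the extrapolated value can, with no rank or genericity assumption.

**Lemma 3.** *One always has $|\operatorname{Ext}(\sigma)|\le B\max_t|\sigma_t|$. Suppose also that $\max_t|\sigma_t-\sigma_t^\circ|\le\tau$, and that some feasible $q^\circ$ satisfies $(q^\circ*\sigma^\circ)_t=S$ for $0\le t\le\nu$. Then*

$$|\operatorname{Ext}(\sigma)-S|\le3B^2\tau.$$

*Proof.* The first claim follows from $\sum_l|\hat q_l|\le B$.

For the second, note that $|(q^\circ*\sigma)_t-S|\le B\tau$ for $0\le t\le\nu$. The objective in Eq. (6) is therefore at most $2B\tau$ at $q^\circ$. By minimality, $|(\hat q*\sigma)_t-\operatorname{Ext}(\sigma)|\le2B\tau$ for $0\le t\le\nu$.

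Exchanging the order of summation gives

$$\sum_{t=0}^\nu q_t^\circ\,(\hat q*\sigma)_t=\sum_{l=0}^\nu\hat q_l\,(q^\circ*\sigma)_l.$$

Both coefficient vectors sum to 1 and have absolute sum at most $B$. The left side is thus within $2B^2\tau$ of $\operatorname{Ext}(\sigma)$, and the right side is within $B^2\tau$ of $S$. ∎

## APPENDIX C: NONLINEAR STABILITY OF THE SYNCHRONOUS STATE

**Lemma 4.** *There is a number $1\le Q\le(2/\omega)^{cN}$, independent of $T$, with the following property. Suppose that an epoch starts at time 0 with all states in $K$ and $\delta:=\Delta(0)+\epsilon\le1/Q$. Then all states remain in $K$, and*

$$\Delta(n)\le Q\Gamma^T\delta,\qquad0\le n\le P.\tag{13}$$

*Every estimate made from an excited state in a slot without a jump satisfies $|\hat k/k_i-1|\le Q\delta$. If the epoch is regular, then*

$$\Delta(P)\le Q\big(\kappa^T\delta+\Gamma^TE\big),\qquad E=\delta^2+\rho\delta+\epsilon.\tag{14}$$

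*Proof.* We enlarge $Q$ a fixed number of times. Each of $c^N$, $B$, $P_0$ and $\Gamma^{P_0}$ has a bound of the permitted form. The final value of $Q$ is chosen so that $\delta\le1/Q$ implies every smallness condition used below.

*Step 1: listening and relaying in any epoch.* Suppose that a block starts with all states in $K$. Let a small $\delta'$ bound $\Delta$, $\epsilon$ and all the vectors $s_j^{(t)}$ computed so far. Each step of the block differs from a step of $\Phi$ by $O(\delta')$. Since $\Phi(K)$ has positive distance from the complement of $K$, the states stay in $K$, and $\Delta=O(\delta')$ throughout the block.

At least two of the three slots contain no jump. In those slots $\hat s=O(\delta')$, and in the listening block their predictions lie within $O(\delta')$ of $X_i$. This follows from Lemma 1 when the node is excited, and from the default values otherwise.

The median of three numbers lies between any two of them. The block's result is therefore $O(\delta')$, whatever happens in the third slot, and the next block starts with the bound $c\delta'$. There are at most $2mN$ blocks, so

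$$\Delta(n)\le Q\delta\quad(n\le P_0),\qquad|s_i^{(t)}|\le Q\delta.\tag{15}$$

Lemma 1 gives the claim about $\hat k$. The first part of Lemma 3 gives

$$|Z_i-X_i|\le Q\delta,\qquad|Z_i-Z_j|\le Q\delta.\tag{16}$$

*Step 2: agreement in a regular epoch.* Write $A'=A'(0)$. Up to time $P_0$, each row of $A'(n)-A'$ sums to zero and has $\ell^1$ norm at most $P_0\rho$. By Eq. (15), replacing the weights of any slot by $A'$ costs at most $Q\rho\delta$.

Lemma 1 applies to every slot. Using Eq. (10) to advance the listening estimates to time $3L$, we obtain, for each coordinate and uniformly over nodes,

$$s^{(0)}=(A'-I)X+O(QE),\qquad s^{(t+1)}=A's^{(t)}+O(QE).$$

A stochastic matrix does not increase the maximum norm. Iterating and summing gives

$$\sigma_t=\sigma_t^\circ+O(N^2QE),\qquad\sigma_t^\circ=\big((A')^tX\big)_i-X_i.$$

By Lemma 2,

$$(q^\circ*\sigma^\circ)_t=\big((A')^t\mathbf 1\pi^TX\big)_i-X_i=\pi^TX-X_i.$$

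Lemma 3 then shows that every target is within $QE$ of the same point $\sum_j\pi_jX_j$. Hence

$$|Z_i-Z_j|\le QE.\tag{17}$$

*Step 3: steering.* The point $X_i$ is within $\epsilon$ of $\Phi(K)$, so Eq. (16) gives $Z_i\in K$. Put $z_i(n)=\Phi^{n-3L}(Z_i)$. During relaying,

$$|x_i(n+1)-z_i(n+1)|\le\Gamma|x_i(n)-z_i(n)|+Q\delta.$$

Thus $|x_i(P_0)-z_i(P_0)|\le Q\delta$, after enlarging $Q$. By (H3),

$$|x_i(P_0+t)-z_i(P_0+t)|\le c_0(\kappa^tQ\delta+\epsilon),\qquad0\le t\le T.$$

Since $z_i(P_0+t)\in\Phi(K)$, the states remain in $K$. The triangle inequality gives

$$\Delta(P_0+t)\le2c_0(\kappa^tQ\delta+\epsilon)+\Gamma^{P_0+t}\max_{i,j}|Z_i-Z_j|.$$

Equations (15) and (16) now yield Eq. (13), and Eq. (17) yields Eq. (14). ∎

*Proof of Theorem 1.* If $\delta=0$, Eqs. (15) and (16) show that all sent numbers vanish and $Z_i=X_i$. Then $y_i=u_i$ throughout the epoch. Induction over epochs proves (i).

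For (ii), the inequality $\theta<\theta_0$ means that $\kappa^{1-\theta}\Gamma^\theta<1$. Let $T$ be the least integer with

$$2Q\big(\kappa^{1-\theta}\Gamma^\theta\big)^T\le\tfrac12.\tag{18}$$

Then $T\le cN\ln(2/\omega)$. Write $\Delta_e=\Delta(eP)$, and suppose that

$$\Delta_e+\epsilon+\rho\le Q^{-1}(\kappa/\Gamma)^T.\tag{19}$$

With $\delta=\Delta_e+\epsilon$, this implies $\Gamma^T(\delta^2+\rho\delta)\le\kappa^T\delta$. Lemma 4 then gives

$$\Delta_{e+1}\le f_e\Delta_e+3Q\Gamma^T\epsilon,$$

where $f_e=2Q\kappa^T$ for a regular epoch and $f_e=2Q\Gamma^T$ otherwise.

By Eq. (18) and the bound on irregular epochs, any product of $j$ consecutive factors $f_e$ is at most $G2^{-j}$, where $G=(\Gamma/\kappa)^{TM}$. So, if Eq. (19) holds for all epochs before $e$,

$$\Delta_e\le G\big(2^{-e}\Delta(0)+6Q\Gamma^T\epsilon\big).\tag{20}$$

Choose $c$ so large that $C\ge9GQ^2\Gamma^{2T}\kappa^{-T}$. When $\Delta(0),\epsilon,\rho\le1/C$, Eq. (20) implies Eq. (19) for epoch $e$. Both therefore hold for all $e$ by induction. Substituting Eq. (20) into Eq. (13) proves Eq. (7). The bound on $\hat k$ follows from Lemma 4 in the same way. ∎

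When $\epsilon=0$, this proof uses only the products $f_0\cdots f_{e-1}$. In that case it suffices that the *first* $j$ epochs include at most $\theta j+M$ irregular ones, for every $j$.

## APPENDIX D: DERIVATION OF THE LIMITS

*Proof of Theorem 2(a).* A network without a spanning tree has two disjoint nonempty groups of nodes, each of which hears only its own members. Start one group at $x^*$ and all other nodes at a nearby point $x'$. Each of the two groups sees exactly the data of a synchronous solution, so both run free. Thus $\Delta(n)\ge|\Phi^nx'-\Phi^nx^*|$. Letting $x'\to x^*$ in Eq. (7) would give $\|D\Phi^n(x^*)\|\le C$ for all $n$, contradicting $\Lambda>0$. ∎

*Proof of Theorem 2(b).* The path has $A_{11}=1$ and $A_{i,i-1}=1$ for $i\ge2$. Start node 1 at $x'$ and the others at $x\in\Phi(K)$. Node 1 runs free. Its influence travels at most one link per step, so node $N$ is still on the orbit of $x$ at time $N-2$. Letting $x'\to x$ gives $C\ge\|D\Phi^{N-2}(x)\|$. By the chain rule along the orbit of $x^*$, the maximum of this norm over $\Phi(K)$ is at least $e^{\Lambda(N-2)}$. ∎

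*Proof of Theorem 2(c).* Let $J_n(\lambda)$ be the derivative of $x_1(n)-x_2(n)$ with respect to $x_1(0)$, at $x_1(0)=x_2(0)=x^*$. The synchronous data do not depend on $\lambda$, and each step uses the matrix (8) once. The entries of $J_n$ are therefore polynomials in $\lambda$ of degree at most $n$. At $\lambda=1$ both nodes run free, so $J_n(1)=D\Phi^n(x^*)$.

We use the following consequence of the Remez inequality.¹⁸ If a real polynomial $p$ of degree at most $n$ satisfies $|p|\le1$ on a subset of $[-1,1]$ of measure $2-s>0$, then

$$|p(1)|\le\exp\Big(n\operatorname{arccosh}\frac{2+s}{2-s}\Big).$$

Let $s$ be the measure of the set of $\lambda$ for which $\limsup_n n^{-1}\ln\|J_n(\lambda)\|>0$. We may assume $s<2$. For $\beta>0$, the closed sets

$$\{\lambda:\|J_n(\lambda)\|\le je^{\beta n}\text{ for all }n\}$$

increase with $j$, and their union has measure at least $2-s$. Apply the inequality to the entries of $J_n$ on each of these sets that has positive measure. Letting $n\to\infty$, then $j\to\infty$, then $\beta\to0$, we obtain $\cosh\Lambda\le(2+s)/(2-s)$. This is equivalent to $s\ge2\tanh^2(\Lambda/2)$. ∎

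## APPENDIX E: VERIFICATION FOR THE OPTOELECTRONIC OSCILLATOR

*Properties (H1)–(H3).* The roots of $z^2+a_1z+a_2$ are approximately $0.972$ and $0.524$. The map $\Phi$ is a bounded map plus a linear map whose eigenvalues are these roots and zero. A large ball, in a norm for which the linear part contracts, satisfies (H1).

After $d+2$ free steps the state is a list of the preceding outputs. Thus (H2) holds with $h=d+2$ and a linear $R$.

Two copies with the same input have delay registers that agree up to $O(\epsilon)$ after $d+2$ steps. Since $g$ is globally Lipschitz and the filter is stable, (H3) holds with no smallness restriction.

*The vector $\mathbf b$.* Let $u(t)$ be the free output in a slot. Put $\xi_t=g'(u(t))$ for $t\ge h+\ell$, and $\xi_t=0$ for earlier $t$. By Eq. (9), the entries of $\mathbf b$ are $b_0(\xi_{t-d}-\xi_{t-d-2})$. Thus $\mathbf b=0$ forces $g'(u(t))=0$ at $\ell-d$ consecutive times.

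If this happened in $K$ for arbitrarily large $\ell$, compactness would give a free orbit with $g'(u(t))=0$ for all $t\ge0$. Every $u(t)$ would be an odd multiple of $\pi/4$, with $g(u(t))\in\{0,\gamma\}$. For $t\ge h$, the quantity $u(t)+a_1u(t-1)+a_2u(t-2)$ would be a rational multiple of $\pi$. By Eq. (9) it would also be rational, and hence zero. The stable recurrence would then force $u(t)\to0$, a contradiction.

So, for every sufficiently large $\ell$, the continuous function $|\mathbf b|$ has a positive minimum on $K$.

*Proof of Theorem 3(a).* Put $\psi(u)=g(u)-ug'(u)$. The entries of $\mathbf a$ are

$$b_0\big[\psi(u(t+2))-\psi(u(t))\big],\qquad0\le t<\ell.\tag{21}$$

If these vanish for every $\ell$, then $\psi(u(t))$ takes at most two values. Since $\psi$ is analytic and nonconstant, the bounded sequence $u(t)$ takes finitely many values. The orbit is then eventually periodic.

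Eventually periodic points have $\mu$-measure zero. Otherwise, by invariance, the fixed set of some $\Phi^p$ would have positive measure. Mixing makes $\Phi^p$ ergodic, so $\mu$ would be a point mass. It follows that $\mu\{\mathbf a=0\}\to0$ as $\ell\to\infty$.

Fix $0<\theta<\theta_0$. The number of slots in an epoch, $n_s=3+3m(2\nu-1)$, does not depend on $\ell$ or $\eta$. Choose $\ell$, and then $\eta$, so that

$$\mu\{\min(|\mathbf a|,|\mathbf b|)<2\eta\}<\theta/n_s.$$

Take $T$ from Theorem 1, and apply Birkhoff's theorem to the ergodic map $\Phi^P$. For almost every initial state of the root there is a finite $M$ such that, for every $j$, the root starts a slot in this set during at most $\theta j+M$ of the first $j$ epochs.

A free-running root behaves exactly like a node that follows the rule and hears only itself. Replacing its row of $A$ by a self-loop preserves the spanning tree. In each of the remaining epochs, uniform continuity of $\mathbf a$ and $\mathbf b$ shows that all nodes are excited, provided $\Delta$ stays below a fixed threshold. For small enough $\Delta(0)$, Eqs. (13) and (20) ensure this at every step of the induction in Appendix C. The last remark of that appendix gives exponential convergence. ∎

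*Proof of Theorem 3(b).* Replace $H$ by $H+u_0$ and $F$ by $F-vu_0$, and shift the arguments of $R$ accordingly. This preserves $\Phi$, (H1)–(H3), $W_x$ and $\mathbf b$. In Eq. (21), $\psi$ becomes $\psi-u_0g'$, and each entry gains the term $u_0(1+a_1+a_2)=0.0133\,u_0$.

The differences telescope, so the entries of $\mathbf a$ sum to $0.0133\,u_0\ell$ plus a term bounded uniformly in $\ell$ and $x\in K$. For large $\ell$, neither $\mathbf a$ nor $\mathbf b$ vanishes on $K$, and compactness supplies $\eta$. ∎

*Proof of Theorem 3(c).* Take $K=[-\beta,\beta]$ with $\beta>1$ and $\alpha\beta^2<1+\beta$, which is possible because $\alpha<2$. This gives (H1). Property (H2) holds with $h=1$ and $R$ the identity, and (H3) holds because $F=0$.

The entries of $\mathbf a$ have the form $H(u)-uH'(u)=1+\alpha u^2\ge1$. With $\ell=3$, the vector $\mathbf b$ has two entries of the form $-2\alpha u$ and $-2\alpha(1-\alpha u^2)$, which cannot vanish together. Compactness again supplies $\eta$. ∎
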